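\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the convergence of the Q-tensor flow\\ to the harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Wang, W.~Wang and Z.~Zhang showed that the relaxed Q-tensor flow in $\R^3$ converges, along a subsequence and for all time, to a partially regular weak solution of the harmonic map flow. We give a short, self-contained proof. Writing the bulk energy as a square gives a Bochner inequality that holds everywhere. An explicit barrier then replaces Moser's estimate, and the singular set is measured by counting cylinders in a grid. The limit equations follow from a known commutator identity, with the director constructed by an ordinary differential equation in time.
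\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a fluid, while its elongated molecules keep a locally preferred direction. The Landau-de Gennes theory records this order in a symmetric traceless matrix $Q$. The Oseen-Frank and Ericksen-Leslie theories retain only a unit vector $\mn$. One expects to recover the second description from the first when the bulk energy dominates the elastic energy.

Majumdar-Zarnescu \cite{mz} and Nguyen-Zarnescu \cite{nz} justify this limit for minimizers, and Contreras-Lamy-Rodiac \cite{clr} extend their results to general potentials. The dynamic problem is treated in \cite{wzz2} for as long as the limit stays smooth. For the flow without fluid, M.~Wang, W.~Wang and Z.~Zhang \cite{wwz} go past the singular times by adapting the method of Struwe \cite{struwe} and Chen-Struwe \cite{cs}. Later, in a study of the nematic-isotropic transition, Laux-Liu \cite{ll} identify the limit equation by a commutator form of the wedge product trick of Chen \cite{chen} and Shatah \cite{shatah}; see also \cite{rsk}. That trick gives no information on regularity.

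Our purpose is to give a simpler proof of the whole main theorem of \cite{wwz}, including partial regularity. Besides basic facts on Sobolev spaces, we use only the weak maximum principle and the standard estimates for the linear heat equation.

\subsection{The relaxed Q-tensor flow}

Let $\mathcal Q_0$ be the space of symmetric traceless $3\times3$ matrices, with $A:B=A_{ij}B_{ij}$ and $|A|^2=A:A$. Repeated indices are summed. For $a\ge0$ and $b,c>0$, the bulk energy and its gradient in $\mathcal Q_0$ are
\[
f_B(Q)=-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\qquad
\cJ(Q)=-aQ-bQ^2+c|Q|^2Q+\frac b3|Q|^2I.
\]
The set of minimizers of $f_B$ is
\begin{equation}\label{N}
\cN=\Big\{s_+\Big(\mn\otimes\mn-\frac13I\Big):\ \mn\in S^2\Big\},\qquad s_+=\frac{b+\sqrt{b^2+24ac}}{4c};
\end{equation}
see Lemma \ref{lem:square}. The positivity of $b$ and $c$ is needed for this description, which is also the starting point of \cite{wwz}. The tangent space of $\cN$ at the point given by $\mn$ consists of the matrices $\mn\otimes v+v\otimes\mn$ with $v\perp\mn$.

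Fix $\mn_\infty\in S^2$ and $\mn_0:\R^3\to S^2$ with $\mn_0-\mn_\infty\in H^1(\R^3)$. Put
\[
Q_0=s_+\Big(\mn_0\otimes\mn_0-\frac13I\Big),\qquad E_0=\int_{\R^3}|\nabla\mn_0|^2dx.
\]
The relaxed Q-tensor flow is $\Gamma\pa_tQ_\ep=L_1\Delta Q_\ep-\ep^{-1}\cJ(Q_\ep)$, with constants $\Gamma,L_1>0$. Taking $L_1t/\Gamma$ and $L_1\ep$ as the new $t$ and $\ep$, we reduce it to
\begin{equation}\label{flow}
\pa_tQ_\ep=\Delta Q_\ep-\frac1\ep\cJ(Q_\ep),\qquad Q_\ep(\cdot,0)=Q_0.
\end{equation}
In the original time variable, the limit equations below carry the factor $L_1/\Gamma$ on their spatial terms.

\subsection{Main result}

We write $\R_+=(0,\infty)$ and $z=(x,t)$, and we set
\[
U_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2),\qquad G_\tau(x)=(4\pi\tau)^{-3/2}\exp\Big(-\frac{|x|^2}{4\tau}\Big).
\]
The three-dimensional Hausdorff measure of the parabolic metric is denoted by $\mathcal P^3$. Constants $C$ depend only on $a,b,c$. The limit flow for $Q$ is
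\begin{equation}\label{limitQ}
\pa_tQ-\Delta Q+\lambda\gamma_\cN(Q)=0,\qquad Q(\cdot,0)=Q_0,
\end{equation}
where $\lambda$ is a scalar function and $\gamma_\cN(Q)$ is a measurable field of unit vectors in $\mathcal Q_0$, normal to $\cN$ at $Q$.

\begin{Definition}
A map $Q:\R^3\times\R_+\to\cN$ is a weak solution of \eqref{limitQ} if $\pa_tQ,\nabla Q\in L^2_{loc}(\R^3\times[0,\infty))$, its trace at $t=0$ is $Q_0$, and the equation holds in distributions with a locally integrable $\lambda$. Weak solutions $\mn:\R^3\times\R_+\to S^2$ of \eqref{hmf} below are defined in the same way.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $Q_\ep$ be the solutions of \eqref{flow}. Every sequence $\ep\to0$ has a subsequence for which the following holds.
\begin{enumerate}
\item $Q_\ep\rightharpoonup Q=s_+(\mn\otimes\mn-\frac13I)\in\cN$ weakly in $H^1_{loc}(\R^3\times[0,\infty))$, and $Q$ is a weak solution of \eqref{limitQ}, with $2s_+|\nabla\mn|^2\le\lambda\le4s_+|\nabla\mn|^2$.
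\item The director satisfies $\pa_t\mn\in L^2(\R^3\times\R_+)$ and $\nabla\mn\in L^\infty(\R_+;L^2(\R^3))$, and it is a weak solution of
\begin{equation}\label{hmf}
\pa_t\mn-\Delta\mn=|\nabla\mn|^2\mn,\qquad \mn(\cdot,0)=\mn_0.
\end{equation}
\item $\mn$ is smooth on a dense open set $\Omega_0\subset\R^3\times\R_+$. Its complement $\Sigma$ in $\R^3\times\R_+$ satisfies, for every $T>0$,
\[
\mathcal P^3(\Sigma\cap\{t\le T\})\le CE_0T,\qquad \mathcal H^1(\Sigma\cap\{t=T\})\le CE_0.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
This contains the main theorem of \cite{wwz}, where $\mn_0-\mn_\infty\in H^{1+s}$ with $s>0$ is assumed and $\mathcal P^3$ is shown to be locally finite on $\Sigma$. A bound on each time slice is known for the Chen-Struwe solutions \cite{cheng}.

In \cite{wwz} the multiplier $\lambda$ is said to lie in $L^2_{loc}$, with no domain specified, and this is proved near regular points. Theorem \ref{thm:main} gives $\lambda\in L^\infty_{loc}(\Omega_0)\cap L^\infty(\R_+;L^1(\R^3))$. Square integrability across $\Sigma$ is false in general, by Proposition \ref{prop:example}.
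\end{Remark}

\begin{Remark}
The shortest proof we can assemble from the literature obtains the equations from the commutator of \cite{ll} and the lifting theorem of \cite{bc,bz}. It obtains part 3 from the argument of \cite{struwe,cs}, with a Bochner inequality as in \cite{mz,clr}. We keep the commutator, Struwe's monotonicity formula, the Bochner identity and Schoen's point selection \cite{schoen}. The other steps are replaced as follows.
\begin{itemize}
\item Lemma \ref{lem:hessian} holds for every matrix. It replaces the tubular neighborhood of $\cN$, the normal frames, and the step showing that $Q_\ep$ is close to $\cN$.
\item Lemma \ref{lem:interior} compares the energy density directly with a solution of the heat equation. It replaces Moser's estimate, the passage from Gaussian to local energies, and the control of the resulting tails.
\item Adding the conclusions of Lemma \ref{lem:interior} over a grid bounds $\Sigma$, with no concentration set or covering lemma.
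\item Lemma \ref{lem:lift} constructs $\mn$ with the correct initial value, without the lifting theorem.
\end{itemize}
The matrix $P^2-P$ on which Lemma \ref{lem:hessian} rests is used in \cite{nz}, as the minimal polynomial of $\cN$, and by Golovaty-Montero \cite{gm} to express the potential. An unrestricted Bochner inequality for a different, norm-constrained functional appears in \cite{dmp}.
\end{Remark}

\section{Technical lemmas and interior regularity estimates}

We work with the symmetric matrix of trace one
\[
P=\frac Q{s_+}+\frac13I,\qquad\text{and put}\qquad F(P)=s_+^{-2}\big(f_B(Q)-\min f_B\big),\qquad A=P^2-P.
\]
Derivatives of $F$ are taken in directions belonging to $\mathcal Q_0$. Thus $DF(P)=s_+^{-1}\cJ(Q)$, which commutes with $P$. For symmetric matrices $X,Y$ define
\[
\langle X,Y\rangle=bs_+\,X:Y+\frac{3a-bs_+}4\tr X\,\tr Y.
\]
Since $(\tr X)^2\le3|X|^2$, we have $\langle X,X\rangle\ge\frac14bs_+|X|^2$. So this is an inner product.

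\begin{Lemma}\label{lem:square}
We have $F(P)=\frac12\langle A,A\rangle$. In particular, $F(P)=0$ if and only if $P=\mn\otimes\mn$ for some $\mn\in S^2$.
\end{Lemma}

\begin{proof}
Let $q=Q/s_+$, so that $A=q^2-\frac13q-\frac29I$. A traceless symmetric $3\times3$ matrix satisfies $\tr q^4=\frac12|q|^4$. Hence
\[
\tr A=|q|^2-\frac23,\qquad |A|^2=\frac12|q|^4-\frac23\tr q^3-\frac13|q|^2+\frac4{27}.
\]
Using $2cs_+^2=bs_++3a$, we get
\[
\frac12\langle A,A\rangle=\frac{cs_+^2}4|q|^4-\frac{bs_+}3\tr q^3-\frac a2|q|^2+\text{const}=s_+^{-2}f_B(Q)+\text{const}.
\]
The left side has minimum zero, attained exactly at the orthogonal projections of trace one. This determines the constant.
\end{proof}

The next lemma is the only estimate on the potential that we need.

\begin{Lemma}\label{lem:hessian}
For every symmetric $P$ of trace one and every $Y\in\mathcal Q_0$,
\[
D^2F(P)(Y,Y)\ge-C\big(|DF(P)|+F(P)\big)|Y|^2.
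\]
\end{Lemma}

\begin{proof}
Write $A(P+Y)=A+A'Y+Y^2$, where $A'Y=PY+YP-Y$. By Lemma \ref{lem:square},
\[
DF:Y=\langle A,A'Y\rangle,\qquad D^2F(Y,Y)=\langle A'Y,A'Y\rangle+2\langle A,Y^2\rangle\ge-C|A||Y|^2.
\]
Since $|A|^2\le CF$, it suffices to prove
\begin{equation}\label{nondeg}
|A|\le C\big(|DF|+|A|^2\big).
\end{equation}
This is clear if $|A|\ge\frac14$. Otherwise, round each eigenvalue of $P$ to the nearer of $0$ and $1$ to obtain a projection $\Pi$, and set $X=P-\Pi$. Every real $p$ satisfies $\min(|p|,|p-1|)\le2|p^2-p|$, so $|X|\le2|A|$. The integer $\tr X$ has modulus at most $2\sqrt3|A|<1$, so $X\in\mathcal Q_0$. Finally, $A(P-X)=0$ means $A'X=A+X^2$. Therefore
\[
\langle A,A\rangle=DF:X-\langle A,X^2\rangle\le2|DF||A|+C|A|^3,
\]
which gives \eqref{nondeg}.
\end{proof}

We turn to the flow. For the rest of this section $\ep$ is fixed, and $P=P_\ep$ corresponds to $Q_\ep$. Equation \eqref{flow} and its energy density become
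\begin{equation}\label{flowP}
\pa_tP=\Delta P-\frac1\ep DF(P),\qquad P(\cdot,0)=P_0=\mn_0\otimes\mn_0,\qquad e=e_\ep=\frac12|\nabla P|^2+\frac1\ep F(P).
\end{equation}
The global strong solution is part of the setting of \cite{wwz}; we recall its standard properties. The difference $V=P-\mn_\infty\otimes\mn_\infty$ solves a heat equation whose nonlinearity is a polynomial vanishing at $V=0$. A contraction argument in $H^1\cap L^\infty$ gives a unique local solution. Since $\cJ(Q):Q\ge0$ for large $|Q|$, the maximum principle for $|Q|^2$ keeps it bounded, so it is global. By the linear estimates, $V\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and all derivatives of $P$ are bounded on $\R^3\times[\delta,T]$ for $0<\delta<T$. This justifies the integrations by parts below.

\begin{Lemma}[Energy identity]\label{lem:energy}
For every $T>0$,
\[
\int_0^T\!\!\int_{\R^3}|\pa_tP|^2dxdt+\int_{\R^3}e(x,T)\,dx=E_0.
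\]
\end{Lemma}

\begin{proof}
Multiply \eqref{flowP} by $\pa_tP$ and integrate. At $t=0$ we have $F(P_0)=0$ and $|\nabla P_0|^2=2|\nabla\mn_0|^2$.
\end{proof}

\begin{Lemma}[Struwe's monotonicity formula]\label{lem:mono}
For every $z_1=(x_1,t_1)$, the function
\[
\Phi_{z_1}(\tau)=\tau\int_{\R^3}e(y,t_1-\tau)\,G_\tau(y-x_1)\,dy
\]
is nondecreasing for $0<\tau<t_1$.
\end{Lemma}

\begin{proof}
Equation \eqref{flowP} gives
\[
\pa_te=\pa_k(\pa_kP:\pa_tP)-|\pa_tP|^2,\qquad \pa_je=\pa_k(\pa_kP:\pa_jP)-\pa_tP:\pa_jP.
\]
Put $\tau=t_1-t$, $G=G_\tau(y-x_1)$ and $\xi=(x_1-y)/(2\tau)$. Then $\pa_tG=-\Delta G$, $\pa_jG=\xi_jG$ and $\pa_j\pa_kG=(\xi_j\xi_k-\frac1{2\tau}\delta_{jk})G$. Hence
\[
\frac d{dt}\int eG=\int\big(\pa_te\,G+\pa_je\,\pa_jG\big)
=-\int|\pa_tP+\xi_j\pa_jP|^2G+\frac1{2\tau}\int|\nabla P|^2G\le\frac1\tau\int eG.
\]
So $\tau\int eG$ is nonincreasing in $t$.
\end{proof}

\begin{Lemma}[Bochner inequality]\label{lem:bochner}
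There is $K=K(a,b,c)>0$ such that $(\pa_t-\Delta)e\le Ke^2$ on all of $\R^3\times\R_+$.
\end{Lemma}

\begin{proof}
By \eqref{flowP}, Lemma \ref{lem:hessian} and Young's inequality,
\begin{align*}
(\pa_t-\Delta)e&=-|\nabla^2P|^2-\ep^{-2}|DF|^2-2\ep^{-1}D^2F(\pa_kP,\pa_kP)\\
&\le-\ep^{-2}|DF|^2+C\ep^{-1}(|DF|+F)|\nabla P|^2\\
&\le C|\nabla P|^4+C\ep^{-1}F|\nabla P|^2\le Ke^2.\qedhere
\end{align*}
\end{proof}

We state the interior regularity estimate in contrapositive form: a large value of $e$ requires a definite amount of energy nearby at an earlier time. The first step of the proof is Schoen's point selection, in the doubling form of \cite{pqs}.

\begin{Lemma}\label{lem:interior}
There is $\eta=\eta(a,b,c)>0$ with the following property. If $t_0>3r^2$ and $e\ge r^{-2}$ at some point of $U_r(z_0)$, then
\begin{equation}\label{conc}
\int_{\R^3}e(y,t_0-3r^2)\exp\Big(-\frac{|y-x_0|}r\Big)dy\ge\eta r.
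\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: choice of a point.} Start with $\rho=r$ and a point $z_1\in U_r(z_0)$ where $e\ge\rho^{-2}$. If the cylinder $Z=\overline B_\rho(x_1)\times[t_1-\rho^2,t_1]$ contains a point where $e\ge4\rho^{-2}$, move $z_1$ to that point, halve $\rho$, and repeat. Since $\sum_{i\ge0}2^{-i}=2$ and $\sum_{i\ge0}4^{-i}=\frac43$, all these cylinders lie in
\begin{equation}\label{region}
B_{3r}(x_0)\times\big(t_0-\tfrac73r^2,\ t_0+r^2\big).
\end{equation}
There $e$ is bounded, so the process stops. At that stage
\[
e(z_1)\ge\rho^{-2},\qquad e<4\rho^{-2}\ \text{ on }Z.
\]

\emph{Step 2: the barrier.} Let $\theta=(48+32K)^{-1}$ and $\sigma=t_1-\theta\rho^2$. On $\overline B_\rho(x_1)\times[\sigma,t_1]$ consider
\[
w(x,t)=\big(G_{t-\sigma}*e(\cdot,\sigma)\big)(x)+\rho^{-4}\Big(4|x-x_1|^2+(24+16K)(t-\sigma)\Big).
\]
By Lemma \ref{lem:bochner}, $(\pa_t-\Delta)w=16K\rho^{-4}\ge(\pa_t-\Delta)e$. Moreover $w\ge e$ at $t=\sigma$, and $w\ge4\rho^{-2}\ge e$ where $|x-x_1|=\rho$. The weak maximum principle gives
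\[
\rho^{-2}\le e(z_1)\le w(z_1)=\frac{\Phi_{z_1}(\theta\rho^2)}{\theta\rho^2}+\frac12\rho^{-2}.
\]
Thus $\Phi_{z_1}(\theta\rho^2)\ge\theta/2$.

\emph{Step 3: return to the scale $r$.} Let $\tau=t_1-(t_0-3r^2)$. Since $Z$ lies in \eqref{region}, we have $\rho^2+\frac23r^2\le\tau\le4r^2$. Lemma \ref{lem:mono} gives $\Phi_{z_1}(\tau)\ge\theta/2$. Also $\tau(4\pi\tau)^{-3/2}\le r^{-1}$, and
\[
\frac{|y-x_1|^2}{4\tau}\ge\frac{|y-x_1|^2}{16r^2}\ge\frac{|y-x_1|}r-4\ge\frac{|y-x_0|}r-7.
\]
So \eqref{conc} holds with $\eta=\frac\theta2\exp(-7)$.
\end{proof}

\section{Proof of the main theorem}

By Lemma \ref{lem:energy}, $P_\ep-P_0$ is bounded in $H^1(\R^3\times(0,T))$ for every $T$, and it has zero trace at $t=0$. Pass to a subsequence that converges weakly in these spaces, strongly in $L^2_{loc}$, and almost everywhere. From now on $P$ denotes the limit of $P_\ep$, and $Q=s_+(P-\frac13I)$. Then $P(\cdot,0)=P_0$ and
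\begin{equation}\label{bounds}
\|\pa_tP\|^2_{L^2(\R^3\times\R_+)}\le E_0,\qquad \|\nabla P(\cdot,t)\|_{L^2(\R^3)}^2\le2E_0\quad\text{for a.e. }t.
\end{equation}
Since $\int F(P_\ep)\,dx\le\ep E_0$ at each time, Fatou's lemma gives $F(P)=0$. So $P$ is almost everywhere a projection of rank one.

The existence of a director is an instance of the lifting theorem of Bethuel-Chiron \cite{bc}; see also Ball-Zarnescu \cite{bz}. Here the time variable allows a direct proof.

\begin{Lemma}\label{lem:lift}
There is $\mn:\R^3\times\R_+\to S^2$ with $P=\mn\otimes\mn$, $\mn(\cdot,0)=\mn_0$, and weak derivatives $\pa_t\mn=(\pa_tP)\mn$ and $\pa_k\mn=(\pa_kP)\mn$.
\end{Lemma}

\begin{proof}
For almost every $x$, the path $P(x,\cdot)$ is absolutely continuous on bounded intervals and starts at $P_0(x)$. Let $\mn(x,\cdot)$ be its continuous lift to $S^2$ starting at $\mn_0(x)$. Locally in time the lift is a smooth function of $P$, so it is absolutely continuous, and $\pa_t\mn=(\pa_tP)\mn$. Picard iteration for this linear equation shows that $\mn$ is measurable in $(x,t)$. Also $\pa_t\mn\in L^2$ by \eqref{bounds}.

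It remains to differentiate in $x_k$. Let a superscript $h$ denote translation by $h$ in that variable, and put $g=\mn^h\cdot\mn$. Since $\mn\cdot\pa_t\mn=0$,
\[
\pa_tg=(\mn-g\mn^h)\cdot(\pa_t\mn^h-\pa_t\mn)+(1-g)(\mn^h-g\mn)\cdot\pa_t\mn.
\]
Both $\mn-g\mn^h$ and $\mn^h-g\mn$ have length $\sqrt{1-g^2}=|P^h-P|/\sqrt2$. With norms taken in $L^2(\R^3\times(0,T))$, it follows that for $t\le T$,
\[
\int_{\R^3}(1-g)(x,t)\,dx\le\frac12\int_{\R^3}|\mn_0^h-\mn_0|^2dx+|h|\,\|\nabla P\|\Big(\|\pa_t\mn^h-\pa_t\mn\|+\|(1-g)\pa_t\mn\|\Big).
\]
The first term on the right is at most $h^2E_0$. By continuity of translations, $\pa_t\mn^h\to\pa_t\mn$ in $L^2$ and $g\to1$ locally in measure. So the last bracket tends to zero, by dominated convergence. Hence $(1-g)/h\to0$ in $L^1(\R^3\times(0,T))$. Now let $h\to0$ in the identity
\[
\frac{\mn^h-\mn}h=\frac{P^h-P}h\,\mn+\frac{1-g}h\,\mn^h.
\]
The difference quotients of $P$ converge to $\pa_kP$ in $L^2$, so $\pa_k\mn=(\pa_kP)\mn$.
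\end{proof}

By the product rule, $|\nabla P|^2=2|\nabla\mn|^2$. So \eqref{bounds} gives the integrability of $\mn$ stated in the theorem.

\subsection{Proof of Theorem \ref{thm:main}: the limit equations}

Write $[X,Y]=XY-YX$. Since $DF(P_\ep)$ commutes with $P_\ep$, equation \eqref{flowP} implies, as in \cite{ll},
\[
[\pa_tP_\ep,P_\ep]=\pa_k[\pa_kP_\ep,P_\ep].
\]
Each commutator pairs a weakly convergent factor with a strongly convergent one in $L^2_{loc}$. So the identity holds for $P$ in distributions. For any first derivative $\pa$ we have $[\pa P,P]=\pa\mn\otimes\mn-\mn\otimes\pa\mn\in L^2_{loc}$. Hence
\[
\iint(\pa_t\mn\otimes\mn-\mn\otimes\pa_t\mn):\Psi+(\pa_k\mn\otimes\mn-\mn\otimes\pa_k\mn):\pa_k\Psi=0
\]
for every matrix field $\Psi\in H^1$ with compact support in $\R^3\times\R_+$. Take $\Psi=\psi\otimes\mn$, where $\psi\in H^1\cap L^\infty$ has compact support. Since $\mn\cdot\pa\mn=0$, we obtain
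\begin{equation}\label{weakn}
\iint\pa_t\mn\cdot\psi+\pa_k\mn\cdot\pa_k\psi-|\nabla\mn|^2\,\mn\cdot\psi=0.
\end{equation}
This proves part 2.

Next let $\phi\in C_0^\infty(\R^3\times\R_+;\R^{3\times3})$ and take $\psi=(\phi+\phi^T)\mn$ in \eqref{weakn}. The result is
\[
\iint\pa_tQ:\phi+\pa_kQ:\pa_k\phi+M:\phi=0,\qquad M=2s_+\big(\pa_k\mn\otimes\pa_k\mn-|\nabla\mn|^2\mn\otimes\mn\big).
\]
The matrix $M$ is symmetric and traceless, and $M\mn=-2s_+|\nabla\mn|^2\mn$. It is therefore orthogonal to $\mn\otimes v+v\otimes\mn$ for every $v\perp\mn$, that is, normal to $\cN$ at $Q$. Also $2s_+|\nabla\mn|^2\le|M|\le4s_+|\nabla\mn|^2$. Set $\lambda=|M|$ and $\gamma_\cN(Q)=M/|M|$, using the unit normal $Q/|Q|$ where $M=0$. This proves part 1.

\subsection{Proof of Theorem \ref{thm:main}: the singular set}

Let $\Omega_0\subset\R^3\times\R_+$ be the open set of points near which $\nabla\mn$ is essentially bounded, and let $\Sigma$ be its complement. On $\Omega_0$ the right side of \eqref{hmf} is locally bounded. The interior estimates for the heat equation \cite[Chapter IV]{lsu} then make $\mn$ and $\nabla\mn$ locally H\"older continuous. Repeated use of the Schauder estimates gives $\mn\in C^\infty(\Omega_0)$.

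Fix $r>0$. The cylinders
\[
U_{m,j}=U_r(rm,jr^2),\qquad m\in\Z^3,\quad j=4,5,\dots,
\]
cover $\R^3\times(3r^2,\infty)$. If $U_{m,j}$ meets $\Sigma$, then for all small $\ep$ in our sequence it contains a point where $e_\ep\ge r^{-2}$. Otherwise $|\nabla P_\ep|^2\le2r^{-2}$ on $U_{m,j}$ along a further subsequence. The weak limit would obey the same bound, and $U_{m,j}$ would lie in $\Omega_0$.

Now fix $j$, and let $m_1,\dots,m_N$ be distinct points of $\Z^3$ such that each $U_{m_i,j}$ meets $\Sigma$. For one sufficiently small $\ep$, Lemma \ref{lem:interior} applies to all $N$ cylinders. Adding the inequalities \eqref{conc} and using Lemma \ref{lem:energy}, we get
\[
N\eta r\le\int_{\R^3}e_\ep\big(y,(j-3)r^2\big)\sum_{m\in\Z^3}\exp\Big(-\Big|\frac yr-m\Big|\Big)dy\le CE_0.
\]
Thus at most $CE_0/r$ cylinders in each layer meet $\Sigma$.

For $3r^2<T$, the slice $\Sigma\cap\{t=T\}$ is covered by the cylinders of one layer. Letting $r\to0$ gives $\mathcal H^1(\Sigma\cap\{t=T\})\le CE_0$. For $3r^2<\delta<T$, the set $\Sigma\cap\{\delta\le t\le T\}$ meets at most $T/r^2$ layers. So it is covered by at most $CE_0Tr^{-3}$ cylinders of radius $r$. Letting $r\to0$ and then $\delta\to0$ gives $\mathcal P^3(\Sigma\cap\{t\le T\})\le CE_0T$. In particular $\Sigma$ has Lebesgue measure zero, so $\Omega_0$ is dense. This completes the proof of Theorem \ref{thm:main}. \qed

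\subsection{Integrability of the multiplier}

The following example is not used above. It shows that the condition $\lambda\in L^2_{loc}$ of \cite{wwz} has to be read on the regular set. It relies on the well-known obstruction to approximating $x/|x|$ by smooth maps \cite{su}, expressed through the vector field of \cite{bcl}.

\begin{Proposition}\label{prop:example}
There is $\mn_0$ with $\mn_0-\mn_\infty\in H^{5/4}(\R^3)$ such that $\lambda\notin L^2_{loc}(\R^3\times\R_+)$ for every limit in Theorem \ref{thm:main}.
\end{Proposition}

\begin{proof}
Take a smooth vector field $v$ equal to $x$ near the origin and to $\mn_\infty$ outside a ball. By Sard's theorem we may arrange that all its zeros are nondegenerate. Then $\mn_0=v/|v|$ satisfies $\mn_0-\mn_\infty\in W^{2,4/3}\subset H^{5/4}$.

The equation determines $|\lambda|=|M|$. If $\lambda\in L^2_{loc}$, then $\Delta\mn\in L^2_{loc}$ by \eqref{hmf}, so $\mn(t)\in H^2_{loc}(\R^3)$ for almost every $t$. At such times the field
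\[
\mathcal D(\mn)=\big(\mn\cdot(\pa_2\mn\times\pa_3\mn),\ \mn\cdot(\pa_3\mn\times\pa_1\mn),\ \mn\cdot(\pa_1\mn\times\pa_2\mn)\big)
\]
satisfies $\dv\mathcal D(\mn(t))=3\det\nabla\mn(t)=0$. Choose such times $t_i\to0$ at which \eqref{bounds} also holds. Then $\mn(t_i)-\mn_0\to0$ in $L^2$ and $\|\nabla\mn(t_i)\|_{L^2}\le\|\nabla\mn_0\|_{L^2}$, so the gradients converge strongly in $L^2$. Hence $\mathcal D(\mn(t_i))\to\mathcal D(\mn_0)$ in $L^1$, and $\dv\mathcal D(\mn_0)=0$. But near the origin $\mathcal D(\mn_0)=x/|x|^3$, whose divergence is $4\pi\delta_0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bz} Ball J. M., Zarnescu A., {\it Orientability and energy minimization in liquid crystal models}, Arch. Ration. Mech. Anal., 202 (2011), 493--535.

\bibitem{bc} Bethuel F., Chiron D., {\it Some questions related to the lifting problem in Sobolev spaces}, Contemp. Math., 446 (2007), 125--152.

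\bibitem{bcl} Brezis H., Coron J.-M., Lieb E. H., {\it Harmonic maps with defects}, Comm. Math. Phys., 107 (1986), 649--705.

\bibitem{chen} Chen Y., {\it The weak solutions to the evolution problems of harmonic maps}, Math. Z., 201 (1989), 69--74.

\bibitem{cs} Chen Y., Struwe M., {\it Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z., 201 (1989), 83--103.

\bibitem{cheng} Cheng X., {\it Estimate of the singular set of the evolution problem for harmonic maps}, J. Differential Geom., 34 (1991), 169--174.

\bibitem{clr} Contreras A., Lamy X., Rodiac R., {\it On the convergence of minimizers of singular perturbation functionals}, arXiv:1607.07282.

\bibitem{dmp} Dipasquale F., Millot V., Pisante A., {\it Torus-like solutions for the Landau-de Gennes model. Part I: the Lyuksyutov regime}, arXiv:1912.12160.

\bibitem{gm} Golovaty D., Montero J. A., {\it On minimizers of a Landau-de Gennes energy functional on planar domains}, Arch. Ration. Mech. Anal., 213 (2014), 447--490.

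\bibitem{lsu} Ladyzhenskaya O. A., Solonnikov V. A., Ural'tseva N. N., {\it Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{ll} Laux T., Liu Y., {\it Nematic-isotropic phase transition in liquid crystals: a variational derivation of effective geometric motions}, arXiv:2010.07786.

\bibitem{mz} Majumdar A., Zarnescu A., {\it Landau-de Gennes theory of nematic liquid crystals: the Oseen-Frank limit and beyond}, Arch. Ration. Mech. Anal., 196 (2010), 227--280.

\bibitem{nz} Nguyen L., Zarnescu A., {\it Refined approximation for minimizers of a Landau-de Gennes energy functional}, Calc. Var. Partial Differential Equations, 47 (2013), 383--432.

\bibitem{pqs} Pol\'a\v cik P., Quittner P., Souplet P., {\it Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J., 139 (2007), 555--579.

\bibitem{rsk} Rubinstein J., Sternberg P., Keller J. B., {\it Reaction-diffusion processes and evolution to harmonic maps}, SIAM J. Appl. Math., 49 (1989), 1722--1733.

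\bibitem{schoen} Schoen R., {\it Analytic aspects of the harmonic map problem}, in Seminar on nonlinear partial differential equations (Berkeley, 1983), Springer, 1984, 321--358.

\bibitem{su} Schoen R., Uhlenbeck K., {\it Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom., 18 (1983), 253--268.

\bibitem{shatah} Shatah J., {\it Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math., 41 (1988), 459--469.

\bibitem{struwe} Struwe M., {\it On the evolution of harmonic maps in higher dimensions}, J. Differential Geom., 28 (1988), 485--502.

\bibitem{wwz} Wang M., Wang W., Zhang Z., {\it From the Q-tensor flow for the liquid crystal to the harmonic map flow}, arXiv:1506.01462.

\bibitem{wzz2} Wang W., Zhang P., Zhang Z., {\it Rigorous derivation from Landau-de Gennes theory to Ericksen-Leslie theory}, SIAM J. Math. Anal., 47 (2015), 127--158.

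\end{thebibliography}

\end{document}
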